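\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Existence and Uniqueness of Lagrangian Mean Curvature Flows out of Schoen--Wolfson Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Wang resolved the Schoen--Wolfson cone $C_{p,q}$, $p>q$, by a self-similar Lagrangian Brakke motion when $q>1$. We determine for which cones such a resolution exists and for which it is unique, without assuming symmetry, self-similarity or Hamiltonian stationarity. If $q=1$, every Lagrangian Brakke motion out of the cone vanishes instantly. If $2\le q\le6$, the Lee--Wang solution is the only unit-regular one defined for all positive time. If $q\ge7$, there is another. We then consider compact Lagrangian surfaces with singularities of types $(p_i,q_i)$ in a K\"ahler--Einstein surface. A Lagrangian Brakke motion starts from some multiple of such a surface if and only if every $q_i\ge2$. A smooth immersed Lagrangian flow starts from the surface itself if and only if every $q_i$ is even.
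\end{abstract}

\section{Introduction}

One may look for special Lagrangians either by minimizing volume among Lagrangians or by running the mean curvature flow. In dimension two both methods meet the same singularities, which up to a unitary transformation are the cones
\[C_{p,q}=\{r(\sqrt q\,e^{ip\theta},\sqrt p\,e^{-iq\theta}):r\ge0,\ \theta\in\R\}\subset\C^2,\]
with $p>q\ge1$ coprime. Schoen and Wolfson \cite{sw} found them in their regularity theory for Lagrangian minimizers, and Wolfson \cite{wo} showed that cone points occur even in K3 surfaces. Lee and Wang \cite{lw1} showed that each $C_{p,q}$ is the limit of a self-shrinking Lagrangian flow. For $q>1$ they continued this flow past the cone, without mass loss, by the self-expanding surfaces
\[E_t=\{p|z_1|^2-q|z_2|^2=-2(p-q)t,\quad z_1^qz_2^p\in[0,\infty)\},\qquad t>0.\]
Here $q$ sheets meet along the circle $z_1=0$. For $q=1$ this circle is a true boundary, and their construction needs a second cone. This leaves three questions. Can $C_{p,1}$ be resolved in another way? Is $E_t$ the only resolution when $q>1$? What happens when the cone is a singularity of a compact surface?

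We write $g$, $J$ and $\omega=g(J\cdot,\cdot)$ for the K\"ahler structure, $x=(z_1,z_2)$ for the position vector in $\C^2$, and $\|L\|$ for the area measure of a surface $L$. Our Brakke motions $\{\mu_t\}$ are integral; the definition is recalled in \S3.

\begin{dfn}
A Brakke motion is Lagrangian if for almost every $t$ its tangent planes are Lagrangian $\mu_t$-almost everywhere. It starts from $NL$, where $N$ is a positive integer, if $\mu_0=N\|L\|=\lim_{t\to0^+}\mu_t$. It is unit-regular if it is smooth in a full space-time neighborhood of each point of Gaussian density one.
\end{dfn}

Unit-regularity is the usual way to forbid the sudden vanishing that Brakke's inequality allows.

\begin{thm}\label{t1}
Let $p>q\ge1$ be coprime.
\begin{enumerate}
\item If $q=1$, every Lagrangian Brakke motion with $\mu_0=N\|C_{p,1}\|$ has $\mu_t=0$ for all $t>0$.
\item If $2\le q\le6$, then $E_t$ is the only unit-regular Lagrangian Brakke motion on $[0,\infty)$ that starts from $C_{p,q}$.
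\item If $q\ge7$, there is a second one. It is self-expanding, has no mass loss, and is smoothly embedded except along one circle, where three sheets meet.
\end{enumerate}
\end{thm}

In particular, an eternal Lagrangian Brakke motion without mass loss passes through $C_{p,q}$ if and only if $q\ge2$.

\begin{dfn}
A compact Lagrangian surface $L$ in a K\"ahler surface has Schoen--Wolfson singularities of types $(p_i,q_i)$ if it is smoothly and properly immersed away from finitely many points $x_i$, near which the following holds. In a chart centered at $x_i$ in which $g$ and $\omega$ are standard at the origin, $L$ is the normal graph over $C_{p_i,q_i}$ of a section $v$ with $|\nabla^kv|=O(|x|^{1+\delta-k})$ for all $k\ge0$ and some $\delta\in(0,1)$.
\end{dfn}

\begin{thm}\label{t2}
Let $L$ be such a surface in a K\"ahler--Einstein surface.
\begin{enumerate}
\item If some $q_i=1$, every Lagrangian Brakke motion with $\mu_0=N\|L\|$ vanishes in a fixed neighborhood of $x_i$ for all small $t>0$. Hence none starts from a multiple of $L$.
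\item If every $q_i\ge2$, a smooth Lagrangian mean curvature flow of closed immersed surfaces, defined for $0<t<T$, starts from $2L$.
\item Such a smooth flow starts from $L$ if and only if every $q_i$ is even.
\item If no $q_i$ equals $1$ or $5$, a unit-regular Lagrangian Brakke motion without mass loss starts from $L$. For $0<t<T$ it consists of immersed surfaces with triple junctions along circles.
\end{enumerate}
\end{thm}

Surfaces are not required to be orientable. Dividing the flow in (2) by two resolves $L$ itself, without mass loss, throughout the range $q_i\ge2$, but with density $1/2$. We do not know whether integer density can be achieved when some $q_i=5$; see \S6.

Further self-similar solutions were constructed in \cite{lw2,jlt,ko}. Castro and Lerma \cite{cl} classified the smooth Hamiltonian stationary ones in $\C^2$, and Lotay and Neves \cite{ln} proved uniqueness results for zero-Maslov expanders asymptotic to two planes. Cooper and Wolfson \cite{cw} argued from Wolfson's minimizers that a Brakke flow which keeps its homology class can cease to be Lagrangian. Their argument does not identify the cones responsible, and does not apply to flows like $E_t$, which are not oriented cycles. Gaia, Li and Orriols \cite{glo} recently proved that every $C_{q+1,q}$ minimizes area among Lagrangian disks. So minimality among disks does not single out $C_{2,1}$, as was expected in \cite{lw1}. Theorem \ref{t1} shows that the flow does single it out among these cones. It also shows that the M\"obius shrinker asymptotic to $C_{2,1}$, which is stable (see \cite{ll}), has no nonzero Lagrangian continuation.

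We use several ideas from elsewhere. The reduction to geodesics is that of Hsiang and Lawson \cite{hl}, which Chen \cite{ch} applied to Lagrangian shrinking tori. Moment maps are used as solutions of the heat equation as in Neves \cite{ne}. The relative entropy of \S4.2 comes from \cite{il2,ds,bw}. Expanders were glued into singular initial data in \cite{ins,bm}, and flows with triple junctions were studied in \cite{dgk,swh}. Preservation of the Lagrangian condition is due to Smoczyk \cite{sm} for smooth closed submanifolds; see \cite{elw} for a version with boundary.

The expanders are constructed and classified in \S2, and the facts we need about Brakke motion are collected in \S3. The two theorems are proved in \S4 and \S5. In \S6 we comment on $q=5$.

\section{Examples of self-similar solutions}
\subsection{Schoen--Wolfson cones}

The cone $C_{p,q}$ is invariant under the circle action generated by $X=(ipz_1,-iqz_2)$. Put
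\begin{gather*}
f=p|z_1|^2-q|z_2|^2+2(p-q)t,\qquad Q_t=\{f(\cdot,t)=0\},\\
\ell=q\log z_1+p\log z_2=\rho+i\psi.
\end{gather*}
For a $2$-plane $S$ let $\Box_S=\partial_t-\tr_SD^2$. Along a smooth mean curvature flow with tangent plane $S$, this operator acts on ambient functions as $D_t-\Delta$, where $D_t$ is the normal time derivative. An orthonormal basis of a Lagrangian plane is a unitary basis of $\C^2$, so $\tr_SD^2|z_j|^2=2$ and
\begin{equation}\label{caloric}
\Box_Sf=0\quad\text{for every Lagrangian plane }S.
\end{equation}

Let $t>0$. Since $Df=-2JX$, the Lagrangian planes tangent to $Q_t$ are those spanned by $X$ and a unit vector $e=\lambda(q\bar z_2,p\bar z_1)/|X|$ with $|\lambda|=1$. For such a plane, where $z_1\ne0$, we have $d\ell(X)=0$ and $d\ell(e)=\lambda|X|/(z_1z_2)$. From $D^2\ell(v,v)=-qv_1^2/z_1^2-pv_2^2/z_2^2$ we get
\begin{equation}\label{ell}
\tr_SD^2\ell=\frac{pq(p+q)}{|X|^2}-\kappa\,d\ell(e)^2,\qquad
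\kappa=\frac{p^3|z_1|^4+q^3|z_2|^4}{|X|^4}\in(0,1].
\end{equation}
A smooth Lagrangian surface in $Q_t$ is tangent to $X$, and has area element $|z_1z_2|\,|d\ell|\,d\theta$. On it $0=\Delta f=2(p-q)+H\cdot Df$, while $x\cdot Df=-4(p-q)t$. Therefore
\begin{equation}\label{parallel}
H-x^\perp/2t\quad\text{is a multiple of }Je.
\end{equation}

\subsection{Self-expanders}

An expander is a solution of $H=x^\perp/2$, that is, a critical point of $\int e^{|x|^2/4}$. The map
\[\Phi(\zeta,\theta)=\Big(\zeta e^{ip\theta},\sqrt{\tfrac{p|\zeta|^2+2(p-q)}q}\,e^{-iq\theta}\Big)\]
is a $q$-fold covering $\C\times S^1\to Q_1$. Its deck group $\Z_q$ acts on $\zeta$ by rotations. A curve $\gamma$ in $\C$ gives a Lagrangian surface $L_\gamma=\Phi(\gamma\times S^1)$. For example, $E=E_1$ is $L_{[0,\infty)}$.

\begin{pro}\label{metric}
The surface $L_\gamma$ is an expander if and only if $\gamma$ is a geodesic of a smooth complete metric
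\[\bar g=dr^2+h(r)^2d\phi^2,\qquad \phi=\arg\zeta,\qquad h'(r)=1+|\zeta|^2/2.\]
Its curvature $-h''/h$ is negative away from the origin.
\end{pro}

\begin{proof}
Let $\bar g$ be $e^{|x|^2/2}|X|^2$ times the quotient metric. It is smooth and complete, and the weighted area of $L_\gamma$ is $2\pi$ times the length of $\gamma$. With (\ref{parallel}) this proves the equivalence. We have $\bar g=e^{|x|^2/2}|z_1z_2|^2|d\ell|^2$ and $\psi=q\phi$, so $h=qe^{|x|^2/4}|z_1z_2|$ and $dr=h\,d\rho/q$. Put $a=|z_1|^2$ and $b=|z_2|^2$, so that $q(b+2)=p(a+2)$. Then
\[\frac{d\log h}{da}=\frac{p+q}{4q}+\frac1{2a}+\frac p{2qb}
=\Big(1+\frac a2\Big)\Big(\frac1{2a}+\frac{p^2}{2q^2b}\Big)=\Big(1+\frac a2\Big)\frac1q\frac{d\rho}{da},\]
which is the formula for $h'$.
\end{proof}

\begin{dfn}
A $Y$-surface is an immersion $F$ of a surface $\Sigma$ with compact, possibly empty, boundary such that $F|_{\partial\Sigma}$ factors through a given threefold covering $\partial\Sigma\to\Gamma$. We call $\Gamma$ the junction. The $Y$-surface is balanced if the three outer conormals satisfy $\nu_1+\nu_2+\nu_3=0$ along $\Gamma$.
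\end{dfn}

A smooth family of proper balanced $Y$-surfaces with normal velocity $H$ is a Brakke motion without mass loss, since the boundary terms all contain the factor $\sum\nu_k$. It is unit-regular, since a point of density one lies on a single sheet and not on the junction. We say that an expander has $N$ ends on $C_{p,q}$ if, outside a compact set, it consists of $N$ normal graphs over the cone with $|\nabla^kv|=O(|x|^{-1-k})$ for all $k$.

\begin{pro}\label{examples}
The quadric $Q_1$ contains the following Lagrangian expanders.
\begin{enumerate}
\item[(a)] For even $q$, an immersed M\"obius band with one end on $C_{p,q}$.
\item[(b)] For $q\ge2$, an immersed annulus with two ends on $C_{p,q}$.
\item[(c)] For $q=3$ and for $q\ge7$, a balanced $Y$-surface with one end on $C_{p,q}$. For $q\ge7$ it differs from $E$ and is embedded apart from one junction circle.
\end{enumerate}
\end{pro}

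\begin{proof}
For even $q$, the surface $E$ is the quotient of $L_\R$ by $(\zeta,\theta)\mapsto(-\zeta,\theta+\pi)$. This gives (a). The surface $L_\R$ gives (b) for $q=2$, and $E$ gives (c) for $q=3$. These are the examples of \cite{lw1}.

Consider a geodesic at distance $r_0>0$ from the origin, and let $\vartheta$ be its angle with the circles $r=\text{const}$. Clairaut's relation $h(r)\cos\vartheta=h(r_0)$ gives $d\vartheta=h'(r)\,d\phi$. As $\vartheta$ increases from $0$ to $\vartheta_1\le\pi/2$, the polar angle therefore changes by
\[\int_0^{\vartheta_1}\frac{d\vartheta}{h'(r)}.\]
By dominated convergence this is continuous in $r_0$, tends to $\vartheta_1$ as $r_0\to0$, and tends to $0$ as $r_0\to\infty$. So it equals $\pi/q$ for some $r_0$ whenever $\vartheta_1>\pi/q$.

For $q\ge3$ take $\vartheta_1=\pi/2$. After a rotation we obtain a complete geodesic asymptotic to the rays $\phi=0$ and $\phi=2\pi/q$, both of which generate $E$. Since $\pi/2-\vartheta=O(1/h)$, the two ends approach $E$ faster than any power of $1/|x|$, with all derivatives. This gives (b).

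For $q\ge7$ take $\vartheta_1=\pi/6$. We obtain an arc $\gamma$ from a point $\zeta_0>0$ to $e^{2\pi i/q}\zeta_0$, on which $\phi$ is monotone, and which makes the angle $2\pi/3$ with the outward ray at each endpoint. The endpoints generate the same orbit, so $L_\gamma\cup L_{[\zeta_0,\infty)}$ is as required in (c).
\end{proof}

\subsection{Uniqueness among self-expanders}

\begin{pro}\label{unique}
Let $2\le q\le6$, and let $V$ be an integral Lagrangian varifold supported in $Q_1$ with $H=x^\perp/2$. Suppose that outside a compact set $V$ is a smooth multiplicity one graph $\psi=\psi(\rho)$, with $\psi\to0$ at infinity. Then $V=E$.
\end{pro}

\begin{proof}
The Killing field $X$ is tangent to $V$, so for every test function $\varphi$,
\[\int X\cdot D\varphi\,d\|V\|=\int\dv_S(\varphi X)\,dV=-\int\varphi X\cdot H\,d\|V\|=0.\]
Thus $V$ is invariant. Its lift by $\Phi$ is $\mathcal G\times S^1$, where $\mathcal G$ is a $\Z_q$-invariant integral $1$-varifold, stationary for $\bar g$. By Allard and Almgren \cite{aa}, a stationary integral $1$-varifold is a locally finite geodesic network with integer multiplicities, whose weighted unit tangents sum to zero at each point. Our network has exactly $q$ ends, each of multiplicity one. Call a point a vertex if at least three distinct edges leave it. There are finitely many vertices.

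Suppose that some vertex is not the origin. Since $(\C,\bar g)$ is a Hadamard surface, the convex hull $K$ of the vertices is a geodesic segment or a convex polygon, and it contains all bounded edges. By balancing, an unbounded edge leaves each extreme point of $K$. The nonzero extreme points come in orbits of size $q$. Hence there are exactly $q$ extreme points, and exactly one unbounded edge leaves each.

If $q=2$, then $K$ is a segment and at most two edges leave an endpoint, a contradiction. If $q\ge3$, then $K$ is a regular $q$-gon. By Gauss--Bonnet its angles are less than $\pi-2\pi/q\le2\pi/3$. At least two bounded edges leave each corner, and each has component greater than $1/2$ along the bisector. The single unit vector of the unbounded edge cannot balance them.

So $\mathcal G$ consists of rays from the origin and complete geodesics. A geodesic missing the origin has $q$ distinct rotated copies, because its closest point to the origin is unique. These would give $2q$ ends. Hence $\mathcal G$ consists of $q$ rays, and $\psi\to0$ gives $V=E$.
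\end{proof}

\section{Brakke motion}

A Brakke motion \cite{br,il1} is a family of Radon measures $\mu_t$ with two properties. For almost every $t$, $\mu_t$ is the weight of an integral $2$-varifold whose first variation is given by a vector field $H\in L^2_{loc}$. For $t_1<t_2$ and compactly supported $C^1$ functions $\varphi\ge0$,
\begin{equation}\label{brakke}
\mu_{t_2}(\varphi)-\mu_{t_1}(\varphi)\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+D\varphi\cdot H-\varphi|H|^2\big)\,d\mu_t\,dt.
\end{equation}
There is no mass loss if equality always holds. The vector $H$ is normal to the tangent plane $S$ almost everywhere \cite{br}. For $\varphi\in C^2$ the right side of (\ref{brakke}) is at most $\iint\Box_S\varphi$. By the support we mean the closed space-time support. We use three standard facts.

\begin{itemize}
\item[(B1)] If a small ball of radius $\varrho$ carries no mass at time $t_0$, neither does the concentric ball of radius $\sqrt{\varrho^2-C(t-t_0)}$ at time $t$. In particular the support stays within $C\sqrt t$ of the initial support. Bounds on the initial area ratios give such bounds at later times \cite{br,il1}.
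\item[(B2)] A sequence of Brakke motions with local mass bounds has a subsequence converging to a Brakke motion \cite{il1}. For almost every $t$ a further subsequence converges as varifolds, so the Lagrangian condition passes to the limit. By upper semicontinuity of the Gaussian density, a limit with $t>0$ of points of the supports lies in the support of the limit.
\item[(B3)] Suppose a unit-regular motion starts from a surface which, in a ball of radius $\varrho$, is a multiplicity one graph of small slope. Then in a smaller ball and for $0<t\le\ep\varrho^2$ it is a smooth multiplicity one graph of small slope, with $|\nabla^kA|\le C_kt^{-(k+1)/2}$ \cite{wh,ins}.
\end{itemize}

The next lemma is the maximum principle of \cite{as}.

\begin{lem}\label{max}
Let $(x_0,t_0)$ be in the support, with $t_0>0$. Suppose a smooth function $u$, restricted to the part of the support where $t\le t_0$, has a local maximum at $(x_0,t_0)$. Then $\Box_Su\ge0$ there for some $2$-plane $S\perp Du$.
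\end{lem}

\begin{proof}
Suppose not, and normalize $u(x_0,t_0)=0$. For large $\lambda$ the function $v=e^{\lambda u}-1-|x-x_0|^4-(t-t_0)^2$ has $\Box_Sv<0$ for all $S$ near $(x_0,t_0)$, and its local maximum is strict. For small $\ep$, (\ref{brakke}) applied locally to $(v+\ep)_+^3$ shows that the motion vanishes in a backward neighborhood of $(x_0,t_0)$. By (B1) it vanishes in a full neighborhood, a contradiction.
\end{proof}

\begin{pro}\label{confine}
A Lagrangian Brakke motion in $\C^2$ with $\mu_0=N\|C_{p,q}\|$ is supported in $\{f=0\}$.
\end{pro}

\begin{proof}
Let $\varphi=\big(\pm f-\ep(|x|^2+4t)\big)_+^3$. By (B1), $|f|\le C(|x|\sqrt t+t)$ on the support. So on bounded time intervals $\varphi$ vanishes on the support outside a compact set. By (\ref{caloric}), $\Box_S\varphi\le0$ for Lagrangian $S$. Hence $\mu_t(\varphi)\le\mu_0(\varphi)=0$. Now let $\ep\to0$.
\end{proof}

\begin{lem}\label{decay}
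Let $v$ be a bounded continuous function on a smooth proper mean curvature flow in $\{|x|\ge R\sqrt t,\ 0<t\le T\}$. Suppose that where $v>0$ it is smooth and $(D_t-\Delta)v\le C_0|\nabla v|/|x|$. Suppose also that $v\to0$ along every sequence with $t\to0$ and $|x|^2/t\to\infty$. Then $v\le C_1e^{-|x|^2/5t}$, where $C_1$ depends only on $C_0$, $R$ and $\sup v$.
\end{lem}

\begin{proof}
We have $(D_t-\Delta)e^{-|x|^2/5t}\ge\frac{|x|^2}{25t^2}e^{-|x|^2/5t}$. As $v$ is bounded we may enlarge $R$, and then
\[b=(C_1+\ep/t)e^{-|x|^2/5t}+\ep\big(1+|x|^2+(5+2C_0)t\big)\]
satisfies $(D_t-\Delta)b>C_0|\nabla b|/|x|$. Choose $C_1$ so that $v<b$ where $|x|=R\sqrt t$. The set $\{v\ge b\}$ is bounded and stays away from $t=0$, so the maximum principle gives $v\le b$. Let $\ep\to0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By Proposition \ref{confine}, almost every tangent plane of the motion is a Lagrangian plane tangent to $Q_t$. The formulas of \S2.1 therefore apply to it.

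\subsection{Case 1: $q=1$}

Fix $|\theta_0|<\pi/2$, and put $P=e^{i\theta_0}z_1z_2^p$ and $v=\re P$. By (\ref{ell}),
\[\tr_SD^2P=P\Big(\frac{p(p+1)}{|X|^2}+(1-\kappa)\,d\ell(e)^2\Big).\]
Now $P\,d\ell(e)^2=-\bar P\,|d\ell(e)|^2+2\,dv(e)\,d\ell(e)$, and
\[(1-\kappa)|X|^4=p^3(p-1)|z_1|^4+2p^2|z_1z_2|^2.\]
Taking real parts and using $|d\ell(e)|=|X|/|z_1z_2|$, we find
\[\tr_SD^2v=-\frac{p(p-1)}{|z_2|^2}\,v+b\,dv(e),\qquad b=2(1-\kappa)\re d\ell(e),\]
with $|b|\le C/|z_2|$. Where $z_1=0$ the same formula holds with $b=0$.

On $Q_t$ we have $|z_2|^2\ge2(p-1)t$. Hence $y=-t^{-(p+1)/2}v$ satisfies, where it is positive,
\[\Box_Sy\le-\frac y{2t}+\frac C{\sqrt t}|dy(e)|.\]
It follows that for large $n$,
\[\Box_Sy_+^n\le ny_+^{n-2}\Big(-\frac{y^2}{2t}+\frac{Cy}{\sqrt t}|dy(e)|-(n-1)|dy(e)|^2\Big)\le0.\]
The function $v$ is homogeneous of degree $p+1$ and positive on $C_{p,1}\setminus\{0\}$. By (B1), the part of the support where $y>0$ lies in $\{|x|\le C\sqrt t\}$, and $y$ is bounded there. So $\mu_t(y_+^n)$ is nonincreasing and at most $Ct$, and hence is zero.

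Since $\theta_0$ was arbitrary, $z_1z_2^p\in[0,\infty)$ on the support. Thus $\mu_t$ is supported in $E_t$, which is one half of the connected embedded cylinder $\sqrt t\,L_\R$. For almost every $t$ the first variation vanishes on vector fields tangent to this cylinder, because $H$ is normal. The density of $\mu_t$ is then constant on the cylinder, and so is zero. By (\ref{brakke}), $\mu_t=0$ for every $t>0$.

\subsection{Case 2: $2\le q\le6$}

Put $s=|x|^2/4t$ and $Z=H-x^\perp/2t$. By (B1) and (B3), in a region $\{|x|\ge R\sqrt t\}$ the motion is a smooth multiplicity one graph of small slope over the cone, with bounds on all derivatives at the scale $\sqrt t$. Since it is Lagrangian and lies in $Q_t$, it has the form $\psi=\psi(\rho,t)$ there, with $|\psi|\le C\sqrt t/|x|$. By (\ref{ell}),
\[(D_t-\Delta)\psi=2\kappa\,\nabla\rho\cdot\nabla\psi,\qquad C^{-1}\le|x|\,|\nabla\rho|\le C.\]
Lemma \ref{decay} gives $|\psi|\le Ce^{-4s/5}$. Interior estimates for this linear equation then give $t^{k/2}|\nabla^k\psi|\le C_ke^{-3s/4}$. We also have
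\[x\cdot Je=-(p+q)\frac{|z_1z_2|^2}{|X|^2}\,d\psi(e),\qquad
(H\cdot Je)\,d\rho(e)=\Delta\psi+2\kappa\,\nabla\rho\cdot\nabla\psi.\]
With (\ref{parallel}), this yields
\begin{equation}\label{tail}
|\partial_\rho\psi|^2+|Z\cdot x|\le Ce^{-4s/3}\qquad\text{for }|x|\ge2R\sqrt t.
\end{equation}

Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
\[\varphi_n=t^{-1}e^s\chi(s-n),\qquad \mathcal E(t)=\lim_{n\to\infty}\big(\mu_t(\varphi_n)-\|E_t\|(\varphi_n)\big).\]
On $Q_t$ both $|x|$ and $|z_1z_2|$ are functions of $\rho$, and in the outer region the two area elements differ by the factor $\sqrt{1+|\partial_\rho\psi|^2}$. By (\ref{tail}) the limit exists uniformly in $t$, and by (B1) the function $\mathcal E$ is bounded on $(0,\infty)$.

The term $\|E_t\|(\varphi_n)$ does not depend on $t$. Since
\[2t\,\partial_t\varphi_n=-\dv_S(\varphi_nx)-x^\perp\cdot D\varphi_n,\]
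the inner integral in (\ref{brakke}) equals
\[\int Z\cdot(D\varphi_n-\varphi_nH)\,d\mu_t=\int\Big(-\varphi_n|Z|^2+\frac{e^s}{2t^2}\chi'(s-n)\,Z\cdot x\Big)d\mu_t.\]
By (\ref{tail}) the contribution of the last term tends to zero as $n\to\infty$. We obtain
\begin{equation}\label{mono}
\mathcal E(t_2)+\int_{t_1}^{t_2}\!\!\int e^s|Z|^2\,d\mu_t\,\frac{dt}t\le\mathcal E(t_1).
\end{equation}

As $\mathcal E$ is bounded, there is a sequence $t_j\to0$ at which $\mu_{t_j}$ is integral and Lagrangian and $\int e^s|Z|^2d\mu_{t_j}\to0$. Dilate $\mu_{t_j}$ by $t_j^{-1/2}$, which leaves this integral unchanged. By Allard's compactness theorem a subsequence converges to a varifold satisfying the hypotheses of Proposition \ref{unique}, hence to $E$. By the uniformity above, $\mathcal E(t_j)\to0$. The same argument applies to a sequence $t_j\to\infty$.

Now (\ref{mono}) forces $Z=0$ almost everywhere. Proposition \ref{unique} then gives $\mu_t=\|E_t\|$ for almost every $t$. By (\ref{brakke}), $\mu_t$ lies between its two one-sided limits, so this holds for every $t$.

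\subsection{Case 3: $q\ge7$}

If $\Lambda$ is the expander of Proposition \ref{examples}(c), then $\sqrt t\,\Lambda$ is the second solution. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}

Near $x_i$, extend the section $v$ to a punctured ball with the same estimates, and compose the chart with $x\mapsto x+v(x)$. The new chart is $C^1$, and is smooth away from the origin. In it $L$ coincides with its cone, and with $r=|x|$,
\begin{equation}\label{chart}
|\partial^k(g-g_0)|+|\partial^k(\omega-\omega_0)|\le C_kr^{\delta-k},
\end{equation}
where $g_0,\omega_0$ are Euclidean. We use these charts throughout. If $\Lambda$ is $E$ or an expander of Proposition \ref{examples}, then $r\ge\sqrt t/C$ on $\sqrt t\,\Lambda$. In the metric $g$, its second fundamental form and its velocity $V$ satisfy
\begin{equation}\label{error}
|A|\le C/r,\qquad |V^\perp-H|\le Cr^{\delta-1},
\end{equation}
with the corresponding derivative bounds at the scale $\sqrt t$.

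\subsection{The obstructions}

We first prove (1). Suppose $q_i=1$. Fix a small $r_0$, and let $\mathcal S$ be the part of the support where $r\le r_0$ and $0<t\le t_0$, with $t_0$ small. By (B2) and Theorem \ref{t1}(1), every blow-up of the motion at $(x_i,0)$ vanishes for $t>0$. Hence
\begin{equation}\label{hole}
t/r^2\to0\quad\text{uniformly on $\mathcal S$ as }t\to0.
\end{equation}
We show that this hole has a definite size at once.

Let $d$ be the $g$-distance to $E_t$. On $\mathcal S$ we have $d\le C\sqrt t\ll r$, so $d^2$ is smooth there. Let $\Pi$ be the projection onto the normal space of $E_t$ at the nearest point, transported in parallel. The standard formulas are
\[\tfrac12D^2d^2=\Pi-d\,\langle A,Dd\rangle+O(d^2/r^2),\qquad \tfrac12\partial_td^2=-d\,\langle V,Dd\rangle,\]
where $A$ is extended by zero on normal vectors. Also $|\tr_SA-H|\le C|A|\tr_S\Pi$. By (\ref{error}), every $2$-plane $S$ satisfies
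\begin{equation}\label{dist}
\Box_Sd^2\le-\tr_S\Pi+C\big(d\,r^{\delta-1}+d^2/r^2\big).
\end{equation}

We claim that $d\le Kt\,r^{\delta-1}$ on $\mathcal S$ for large $K$. Put $b=K^2t^2r^{2\delta-2}+\ep\sqrt t$. By (\ref{hole}), $\Box_Sb\ge b/3t$ on $\mathcal S$. The ratio $d^2/b$ tends to zero with $t$. At $r=r_0$, (B1) applied to balls of fixed radius tangent to $L$ gives $d\le Ct$, so the ratio is at most $1$ there. Suppose its maximum $\lambda$ exceeds $1$. At the maximum point $r^{\delta-1}\le d/Kt$, so for every $S$,
\[\Box_S(d^2-\lambda b)\le d^2\Big(\frac C{Kt}+\frac C{r^2}-\frac1{3t}\Big)<0.\]
This contradicts Lemma \ref{max}. Letting $\ep\to0$ proves the claim.

Next fix a small $r_1<r_0$, take $t_1$ small, and consider
\[u=\log(t/r)+8d^2/t\qquad\text{on }\mathcal S\cap\{r\le r_1,\ t\le t_1\}.\]
By the claim and (\ref{hole}), the quantities $d^2/t$, $d\,r^{\delta-1}$ and $d^2/r^2$ tend to zero uniformly with $t$, and $u\to-\infty$. So if this set is nonempty, $u$ attains a maximum on it.

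We have $r\,Du=-Dr+O(Kr^\delta)$, and this vector is almost tangent to $E_t$. Every $2$-plane $S\perp Du$ therefore has $\tr_S\Pi\ge1/2$. For such a plane (\ref{dist}) gives
\[t\,\Box_Su\le1-4+o(1)<0.\]
By Lemma \ref{max} the maximum is attained where $r=r_1$. Any point of the set at time $t_1$ thus has $\log(t_1/r)\le\log(t_1/r_1)+o(1)$, and so $r>r_1/2$. This proves (1).

We now prove necessity in (3). Let $F_t$ be a smooth Lagrangian flow starting from $L$. For small $t$ its image misses $\{z_2=0,\ r\le r_0\}$. Otherwise the intersection points would have $r\le C\sqrt t$ by (B1), and (B2) and Proposition \ref{confine} would give a point of $Q_1$ with $z_2=0$. There is no such point. So $z_2/|z_2|$ maps the compact surface $F_t^{-1}\{r\le r_0\}$ to $S^1$. By (B3) this surface has a single boundary circle, on which the degree is $\pm q_i$. The boundary is null-homologous mod $2$, so $q_i$ is even.

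\subsection{The Lagrangian condition}

The remaining assertions are proved by gluing. We begin with identities for a mean curvature flow $F_t$ of balanced $Y$-surfaces that is not yet known to be Lagrangian. Choose a local orientation, write $F_t^*\omega=w\,dA$, and assume that $|w|$ is small. The integrals below do not depend on the orientation.

Let $e_1,e_2$ be an oriented orthonormal frame and put $\varsigma=\sqrt{1-w^2}$. Let $\Omega$ be a local unit section of the canonical bundle, with $\nabla\Omega=i\upsilon\otimes\Omega$, and write $\Omega(e_1,e_2)=\varsigma e^{i\beta}$. The form $m=d\beta-F_t^*\upsilon$ is globally defined. By the Einstein condition, $dm=-cw\,dA$ for a constant $c$.

Define an orthonormal normal frame by $Je_1=we_2+\varsigma n_1$ and $Je_2=-we_1+\varsigma n_2$, and let $A_{ijk}=\langle A(e_i,e_j),n_k\rangle$. Then
\begin{gather*}
dw(e_i)=\varsigma(A_{i21}-A_{i12}),\qquad m(e_i)=\varsigma^{-1}(A_{i11}+A_{i22}),\\
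\omega(H,e_i)=-\varsigma(A_{11i}+A_{22i}).
\end{gather*}
So $\omega(H,\cdot)=*dw-(1-w^2)m$ on the surface. Put $V=\partial_tF_t$ and $\xi=F_t^*(\iota_V\omega)$. By Cartan's formula,
\begin{equation}\label{w}
\xi=\sigma-m,\quad \sigma=*dw+w^2m+w\,\iota_{V^\top}dA,\quad \partial_t(w\,dA)=d\sigma+cw\,dA.
\end{equation}

Along the junction let $\tau$ be a unit tangent, and orient the $k$-th sheet by $(\nu_k,\tau)$. Balancing gives
\begin{equation}\label{triangle}
\sum w_k=0,\qquad \sum\sqrt{1-w_k^2}\;e^{i\beta_k}=0.
\end{equation}
By the law of cosines, each $\beta_k-\beta_1$ is a smooth function of $w_1^2,w_2^2,w_3^2$. Also $\xi(\tau)=\omega(V,\tau)$ is the same on all three sheets. Hence
\begin{equation}\label{flux}
\sum w_k\sigma_k(\tau)=\sum w_k\,\partial_\tau(\beta_k-\beta_1)=O(|w|^2|\nabla w|).
\end{equation}

Let $\eta$ be an ambient function and $I=\int e^\eta w^2$. Using (\ref{w}) and integrating by parts twice, we get
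\begin{equation}\label{energy}
\begin{split}
I'={}&-2\int e^{-\eta}|\nabla(e^\eta w)|^2+\int(B+2c)e^\eta w^2-2\int d(e^\eta w)\wedge w^2m\\
&+\int_{\partial\Sigma}e^\eta\big(2w\,\sigma(\tau)+w^2(\partial_\nu\eta-V\cdot\nu)\big),
\end{split}
\end{equation}
where $B=(D_t-\Delta)\eta+|\nabla\eta|^2+|H|^2$.

We take $\eta$ to be a function of $s=|x|^2/4t$. Let $\ep>0$ and finitely many expanders $\Lambda$ from Proposition \ref{examples} be given. Choose $s_0$ so that on each $\sqrt t\,\Lambda$ the junction lies in $\{s<s_0\}$, and $t|H|^2\le\ep$ on $\{s\ge s_0\}$. Since $\int^\infty ds/s$ diverges, there is a function $\eta$ which equals $s$ for $s\le s_0$, is constant for large $s$, and has $0\le\eta'\le1$ and $-\eta''\le\ep/s$. On $\sqrt t\,\Lambda\subset\C^2$ we have $D_ts=-|\nabla s|^2$, $\Delta s=1/t+|H|^2$ and $|\nabla s|^2\le s/t$. Therefore
\begin{equation}\label{B}
\begin{gathered}
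B=-\eta'/t+(1-\eta')|H|^2-(\eta''+\eta'-\eta'^2)|\nabla s|^2\le2\ep/t,\\
\partial_\nu\eta=V\cdot\nu\quad\text{on the junction}.
\end{gathered}
\end{equation}

\subsection{The linearized flow}

\begin{pro}\label{liouville}
Let $F$ parametrize an expander of Proposition \ref{examples}, and let $F_t=\sqrt t\,F$ for $0<t\le1$. Let $U$ be a smooth vector field along $F_t$ which is single-valued on the junction and normal outside a compact subset of $\Sigma$. Suppose that $F_t+\ep U$ is a balanced mean curvature flow to first order in $\ep$, and that $|\nabla^kU|\le C_kt^{a+(1-k)/2}$ for all $k$ and some $a>0$. Then $U^\perp=0$.
\end{pro}

\begin{proof}
On the ends the linearized equation gives $(D_t-\Delta)|U|\le|A|^2|U|$, and $|A|^2\le1/2t$ for large $s$. Lemma \ref{decay} therefore applies to $t^{-1/2}|U|$. With interior estimates we get $|\nabla^kU|\le C_kt^{(1-k)/2}e^{-3s/4}$, which justifies the integrations below.

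Let a dot denote the variation in the direction $U$. Linearizing (\ref{w}) gives
\[\partial_t(\dot w\,dA)=d\dot\sigma,\qquad\dot\sigma=*d\dot w+\dot w\,\iota_{V^\top}dA,\qquad \dot\xi=\dot\sigma-d\dot\beta.\]
By (\ref{triangle}), $\sum\dot w_k=0$ and $\dot\beta_1=\dot\beta_2=\dot\beta_3$ on the junction. Hence $\dot\sigma_k(\tau)$ does not depend on $k$. So (\ref{energy}) holds for $I=\int e^\eta\dot w^2$, with $c=0$ and without its last two integrals. Taking $\ep=1/4$ in (\ref{B}) shows that $t^{-1/2}I$ is nonincreasing. As $I\le Ct$, we conclude that $\dot w=0$.

Put $\alpha=\omega(U,dF_t)$. Then
\[\partial_t\alpha=\dot\xi+d(\omega(U,V))=d\big(\omega(U,V)-\dot\beta\big).\]
As a form on $\Sigma$, $\alpha$ tends to zero with $t$. So $\alpha=d\varphi$, where
\[\varphi=\int_0^t\big(\omega(U,V)-\dot\beta\big)\,dt,\qquad|\varphi|\le Cte^{-s/2}.\]
Thus $U^\perp=-J\nabla\varphi$ and $\dot\beta=-\Delta\varphi+d\beta(U^\top)$. Since $H=J\nabla\beta$, we also have $\omega(U,V)=d\varphi(V^\top)+d\beta(U^\top)$. It follows that $D_t\varphi=\Delta\varphi$.

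On the junction $\varphi$ is single-valued and $\sum\partial_{\nu_k}\varphi=\omega(U,\sum\nu_k)=0$. The boundary terms therefore cancel, and
\[\frac d{dt}\int\varphi^2=-\int\big(2|\nabla\varphi|^2+|H|^2\varphi^2\big)\le0.\]
Since $\int\varphi^2\le Ct^3$, we get $\varphi=0$.
\end{proof}

\subsection{Construction of the flow}

By Proposition \ref{examples}, the existence statements in (2), (3) and (4) all follow from the next result.

\begin{pro}
Let $N\in\{1,2\}$. For each $i$ let $\Lambda_i$ be an expander of Proposition \ref{examples} with $N$ ends on $C_{p_i,q_i}$. Then a Lagrangian mean curvature flow of compact balanced $Y$-surfaces starts from $NL$. Its junction circles correspond to those of the $\Lambda_i$.
\end{pro}

\begin{proof}
\emph{Step 1: an approximate solution.} Take $\sqrt t\,\Lambda_i$ in $\{r\le r_0\}$ in each chart, and $N$ copies of $L$ outside the sets $\{r\le2r_0\}$. Join them by cutting off the $N$ graph functions. This defines compact $Y$-surfaces $\hat F_t$ for $0<t\le T$. For a large $R$, parametrize them on a fixed surface $\Sigma$ with velocity $x/2t$ where $r\le R\sqrt t$, and cut off the tangential velocity so that it vanishes where $r\ge2R\sqrt t$.

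After dilation by $t^{-1/2}$, the family on the time interval $[t/2,t]$ has uniformly bounded geometry. As $t\to0$, its pointed limits are static planes and the flows $\sqrt t\,\Lambda_i$. By (\ref{chart}) and (\ref{error}),
\begin{equation}\label{approx}
\sqrt t\,|V^\perp-H|\le Ct^{\delta/2},\qquad|\nu_1+\nu_2+\nu_3|\le Ct^{\delta/2},
\end{equation}
with the same bounds for rescaled derivatives. Put $a=\delta/4$. Then $|w|\le Ct^a$ on $\hat F_t$. This follows from (\ref{chart}) where $r\le t^{1/4}$. Elsewhere the tangent planes are within $C\sqrt t$ of those of $L$.

\emph{Step 2: the equation.} At a junction point let $\mathsf N_k$ be the normal plane of the $k$-th sheet. Consider the injective map
\[j:\tau^\perp\to\mathsf N_1\oplus\mathsf N_2\oplus\mathsf N_3\]
given by the three orthogonal projections. Its adjoint is $j^*(u_k)=\sum u_k$. Call a normal field $u$ admissible if $(u_1,u_2,u_3)=j(Y)$ along the junction for some $Y$.

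Use the distance on $\Lambda_i$ to identify the collars of the three sheets. To an admissible $u$ add a tangential field supported in the collars, so that the sum $U$ equals $Y$ on the junction. Since $Y=(j^*j)^{-1}\sum u_k$, we can take the added field to depend linearly on the values of $u$ at the three corresponding points. Its coefficients can be chosen to converge smoothly, after rescaling, as $t\to0$.

Then $F_t=\exp_{\hat F_t}U$ is a $Y$-surface. Let $\mathcal N(u)$ be the pair $(V^\perp-H,\sum\nu_k)$ for $F_t$, transported back to $\hat F_t$ and projected to the normal bundles of the surface and of the junction, respectively. For small $u$ these projections are injective. So $\mathcal N(u)=0$ says that $F_t$ is a balanced mean curvature flow.

The linearization $\mathcal L=D\mathcal N(0)$ has principal part
\[\big(\nabla_t^\perp u-\Delta^\perp u,\ j^*(\nabla^\perp_{\nu_k}u_k)\big).\]
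Regard the three sheets near the junction as one system on a half-plane. Up to errors that tend to zero with $t$, the problem with frozen coefficients is the heat equation, with the Dirichlet condition on $(\operatorname{im}j)^\perp$ and the Neumann condition on $\operatorname{im}j$. It satisfies the complementing condition. The Schauder estimates, solvability and regularity theory for parabolic boundary problems \cite{so} therefore apply.

\emph{Step 3: solving the equation.} Let $|\cdot|_{k,t}$ be the supremum of the parabolic H\"older norms of order $k+\frac12$ over all cylinders of radius $\sqrt t$ and time interval $[t/2,t]$, rescaled to unit size. For admissible $u$, and for interior and boundary data $(f_1,f_2)$, put
\[\|u\|=\sup_{t\le T}t^{-a-\frac12}|u|_{2,t},\qquad
\|(f_1,f_2)\|=\sup_{t\le T}t^{-a}\big(t^{\frac12}|f_1|_{0,t}+|f_2|_{1,t}\big).\]
We claim that $\|u\|\le C\|\mathcal Lu\|$ whenever $\|u\|$ is finite, uniformly for small $T$.

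The Schauder estimates give $\|u\|\le C(\|\mathcal Lu\|+\sup t^{-a-1/2}|u|)$. So if the claim fails, there are $T_n\to0$ and $u_n$ with $\sup t^{-a-1/2}|u_n|=1$ and $\|\mathcal Lu_n\|\to0$. Choose points, at times $t_n$, where $t_n^{-a-1/2}|u_n|\ge1/2$. Dilate about them by $t_n^{-1/2}$, and divide $u_n$ by $t_n^{a+1/2}$. A subsequence converges to a nonzero solution of the limiting linear problem on $0<t\le1$, with $|u|\le t^{a+1/2}$. If the limit surface is a plane, this contradicts uniqueness of bounded solutions of the heat equation. If it is $\sqrt t\,\Lambda_i$, the Schauder estimates give the derivative bounds of Proposition \ref{liouville}, and we again have a contradiction. This proves the claim.

Given any data of finite norm, cut them off smoothly between the times $\ep$ and $2\ep$, solve with $u=0$ for $t\le\ep$, and let $\ep\to0$ using the claim. Thus $\mathcal L$ has a uniformly bounded inverse. By (\ref{approx}) and bounded geometry,
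\[\|\mathcal N(0)\|\le CT^a,\qquad\|D\mathcal N(u)-\mathcal L\|\le CT^a\quad\text{for }\|u\|\le1.\]
For small $T$, the map $u\mapsto u-\mathcal L^{-1}\mathcal N(u)$ is a contraction of the unit ball. Its fixed point is smooth for $t>0$ by parabolic regularity. The resulting flow $F_t$ starts from $NL$, since $|u|\le Ct^{a+1/2}$ and $|\nabla u|\le Ct^a$.

\emph{Step 4: the flow is Lagrangian.} On $F_t$ we have $|w|\le Ct^a$ and $|m|+|\nabla w|\le Ct^{-1/2}$. Apply (\ref{energy}) with the function $\eta(s)$ of \S5.2 for $\ep=a/4$, extended by a constant outside the charts. Where $s$ is bounded, the rescaled flow converges in $C^2$ to the expanders. Elsewhere $\eta$ is constant and $t|H|^2\le\ep+o(1)$. So (\ref{B}) gives
\[B\le\frac{2\ep+o(1)}t,\qquad\partial_\nu\eta-V\cdot\nu=o(t^{-1/2}).\]
Put $G=\int e^{-\eta}|\nabla(e^\eta w)|^2$. Since $|wm|=o(t^{-1/2})$, the third integral in (\ref{energy}) is $o(1)(G+I/t)$. By (\ref{flux}) the boundary integral is $o(t^{-1/2})\int_{\partial\Sigma}w^2$. By the trace inequality at the scale $\sqrt t$, this too is $o(1)(G+I/t)$.

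Hence $I'\le aI/t$ after decreasing $T$. So $t^{-a}I$ is nonincreasing, while $I\le Ct^{2a}$. It follows that $w=0$.
\end{proof}

\section{The case $q=5$}

When $q=5$, Theorem \ref{t1} leaves only one model of multiplicity one, and in it five sheets meet along a circle. For five sheets the relation (\ref{triangle}) no longer determines the differences $\beta_k-\beta_1$, so (\ref{flux}) is not available. This is why Theorem \ref{t2}(4) omits $q_i=5$. The exact cone $C_{p,5}$ is resolved by $E_t$, and a compact surface with such points is resolved after doubling, provided no $q_i$ equals $1$. Whether an integral Lagrangian Brakke motion always starts from that surface with multiplicity one remains open.

\end{document}
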